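\documentclass[10pt,journal,a4paper,final,romanappendices]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,cite}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{ex}{Example}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\Du}{\Dc^{\mathrm{u}}}
\DeclareMathOperator{\Ev}{Ev}

\begin{document}

\title{Resolving the Degrees of Freedom of Multi-Antenna Coded Caching to Within a Factor of 1.18}
\author{Claude}
\date{Autonomous unpublished manuscript}
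\maketitle

\begin{abstract}
The $K$-user MISO broadcast channel with $L$ antennas and cumulative cache size $t$ has $L+t$ Degrees of Freedom (DoF) if the placement is uncoded and the delivery is one-shot and linear. For unrestricted delivery, the DoF have been known only to within a factor of $12$. We present a scheme for the fading channel that achieves $K\big(1-\binom{K-L}{t+1}/\binom{K}{t+1}\big)$ DoF, and we prove that, for all $K$, $L$ and $t$, no delivery scheme can improve on it by more than a factor of $27/23<1.18$ under uncoded placement, or by more than a factor of $2.56$ under arbitrary placement. The scheme, like that of Lampiris, Bazco-Nogueras and Elia, inverts the channel of only $L$ users. We show that the remaining users can then all be served at once, because the interference from every multicast message can be aligned with that of the messages which no precoded user wants. The bounds do not coincide in general, but they determine the exact exponent with which the DoF approach $K$: when each user caches an uncoded fraction $\gamma$ of the library, the fraction of the DoF lost to interference in a large network decays as $(1-\gamma)^{L(1+o(1))}$, whereas for earlier schemes it decays as $1/L$. The results extend to networks with several transmitters.
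\end{abstract}

\section{Introduction}

Coded caching was introduced by Maddah-Ali and Niesen \cite{MN} for a server that holds $N$ files and reaches $K$ users over a shared link. Each user stores a fraction $\gamma$ of the library before making a request, so that the caches together hold $t\triangleq K\gamma$ copies of the library. The server then sends one XOR to each set of $t+1$ users, and every member of the set extracts from it a missing part of its file. The normalized delivery time and the corresponding Degrees of Freedom (DoF) are
\begin{equation}
\Tc=\frac{K-t}{t+1},\qquad \Dc\triangleq\frac{K-t}{\Tc}=t+1 .
\end{equation}
For $N\ge K$, this is optimal under uncoded placement \cite{WTP,YMAexact}, and it is within a factor of $2.01$ of the optimum in general \cite{YMA2}. Neither statement restricts the way in which the server delivers the files.

\subsection{Multi-antenna cache-aided channels}

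With $L$ transmit antennas, the XORs can be combined with zero-forcing. For the Multiple-Input Single-Output Broadcast Channel (MISO BC) with $K\ge L+t$, this gives \cite{SMK,NMA}
\begin{equation}\label{eq:oneshot}
\Dc=L+t .
\end{equation}
Lampiris, Bazco-Nogueras and Elia \cite{LBE} showed that \eqref{eq:oneshot} is optimal among one-shot linear schemes with uncoded placement. They also achieved it with an asymmetric design. The transmitter inverts the channel of a set $\lambda$ of $L$ users, each of which then hears one stream. A second set $\pi$ of users gets no help from the precoder and hears a mixture of all $L$ streams. These users remove the interference with their caches alone, which limits $\pi$ to $t$ users.

\subsection{Beyond one-shot delivery}

The one-shot restriction is costly. Over a fading channel, the interference alignment scheme of Hachem, Niesen and Diggavi \cite{HND} treats the antennas as separate transmitters and achieves
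\begin{equation}\label{eq:align}
\Dc=\frac{K\,L(t+1)}{L(t+1)+K-t-1},
\end{equation}
which tends to $L(t+1)$ as $K$ grows. This scheme makes no use of zero-forcing, and it can also be worse than \eqref{eq:oneshot}.

\begin{ex}\label{ex:old}
Let $K=5$, $L=2$ and $t=1$. There is one XOR for each of the ten pairs of users, and one-shot delivery gives $3$ DoF. In \cite{HND}, each antenna sends half of every XOR, and the two halves are aligned at the users who do not want them. A user spends eight dimensions on its four desired XORs and six dimensions on the other six, so the DoF are $5\cdot\frac{8}{14}<3$. Every unwanted XOR still occupies its own dimension.
\end{ex}

The problem that we address is to find the DoF when no restriction is placed on the delivery, and thus to find how zero-forcing and alignment should be combined.

\subsection{State of art}

The DoF in \eqref{eq:align} were shown in \cite{HND} to be within a factor of $13.5$ of the optimum. Xu, Tao and Liu \cite{XTL} proved a factor of $12$ for placements that do not code across files. Their scheme, applied to the MISO BC with each subfile cached at $t$ users, gives the larger of \eqref{eq:oneshot} and \eqref{eq:align} for $K>L+t+1$, and it gains from using both techniques together only for $K=L+t+1$. Other schemes that use the two techniques appear in \cite{RTG} and, without receiver caches, in \cite{AEV,MNic,Girgis}. For a channel that is constant in time, Cao and Tao \cite{CT} determine the delivery time of a given set of XORs to within a factor of $L$. Recent work on multi-antenna coded caching (cf.~\cite{Zheng,Huang,Naseri}) stays within the one-shot linear class. To our knowledge, $12$ and $13.5$ are the best constant gaps proved so far for unrestricted delivery.

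\subsection{Summary of contributions}

Our results are expressed through
\begin{equation}\label{eq:q}
q\triangleq\frac{\binom{K-L}{t+1}}{\binom{K}{t+1}},
\end{equation}
the fraction of the XORs that are wanted by none of $L$ given users. We prove the following.
\begin{enumerate}
\item The DoF $K(1-q)$ are achievable. They are strictly larger than both \eqref{eq:oneshot} and \eqref{eq:align} whenever $L\ge2$, $t\ge1$ and $K>L+t$.
\item This performance is within a factor of $27/23$ of the optimum under uncoded placement, and within a factor of $2.56$ under arbitrary placement.
\item Under uncoded placement, the number of antennas needed to obtain $(1-\epsilon)K$ DoF for every $K$ is asymptotic to $\ln\epsilon/\ln(1-\gamma)$ as $\epsilon\to0$. With \eqref{eq:align} it is of order $1/\epsilon$, and with \eqref{eq:oneshot} no fixed number suffices.
\item The factor $27/23$ also holds for several multi-antenna transmitters that store disjoint parts of the library.
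\end{enumerate}
We do not determine the DoF exactly, apart from the cases listed in Remark~\ref{rem:exact}.

The scheme, like that of \cite{LBE}, has $L$ precoded users and a set of unprecoded users. In our scheme, the second set contains all $K-L$ remaining users, and two new ingredients protect them.
\begin{itemize}
\item We show that a fading channel can imitate a channel in which arbitrary commuting matrices have been added to the coefficients. This extends the monomial construction of Cadambe and Jafar \cite{CJ}. Applying alignment to the channel left after zero-forcing is an idea that we know from \cite{AEV,MNic}.
\item We use exterior algebra to choose these matrices so that the interference from all $\binom{K}{t+1}$ XORs fits in $\binom{K-L}{t+1}$ dimensions. A count of the same form arises, for a different reason, in the removal of redundant XORs on the shared link \cite{YMAexact,WSJTC}.
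\end{itemize}
The converse reconstructs all outputs from those of $L$ users, as in \cite{WSK,STS,XTL}, and combines this with the successive decoding argument of \cite{WTP,YMAexact}. It then follows the symmetrization and convexity steps of \cite{LBE}.

\subsection{Notation}

We write $[k]=\{1,\dots,k\}$, and $\binom{n}{k}=0$ if $k>n$. The size of a set is $|\cdot|$, and $\oplus$ between files is the bitwise XOR. For a complex vector space $\mathcal V$ and a list $a$ of indeterminates, $\mathcal V[a]$ is the space of polynomials in $a$ with coefficients in $\mathcal V$, and degree means total degree. The direct sum of $J$ copies of $\mathcal V$ is $\mathcal V^J$. The entries of a vector $b$ and a matrix $\bG$ are $b(\ell)$ and $\bG(p,\ell)$. The base of $\log$ is $2$.

\section{System Model}\label{sec:model}

A transmitter with $L$ antennas holds $N\ge K$ independent, uniformly distributed files $W^{(1)},\dots,W^{(N)}$ of $F$ bits each, and it serves $K$ single-antenna users. We assume $L<K$, since otherwise zero-forcing gives $K$ DoF. Before the requests are known, user $k$ stores a function $\Zc_k$ of the library, of at most $\gamma NF$ bits. The placement is \emph{uncoded} if each $\Zc_k$ is a fixed subset of the library bits. We take $t=K\gamma\in\{0,\dots,K-1\}$.

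User $k$ then requests $W^{(d_k)}$. In slot $i\in[n]$ it receives
\begin{equation}
y_k(i)=\mathbf h_k^\dagger(i)\,\mathbf x(i)+w_k(i),
\end{equation}
where $\frac1n\sum_i\mathbb E\|\mathbf x(i)\|^2\le P$. The noise samples and the channel coefficients are i.i.d.\ $\mathcal{CN}(0,1)$ across users, antennas and slots. The input is an arbitrary function of the library, the requests and the channel state. Our scheme requires the transmitter to know the current channel of all users, and the users to know all channels when they decode. Our converse holds even if all nodes know the whole channel sequence in advance.

\begin{definition}[Delivery time and DoF]
Let $R(P)$ be the supremum of $\lim F/n$ over sequences of schemes whose error probability, maximized over the requests, vanishes as $n\to\infty$. The optimal delivery time and DoF are
\begin{equation}
\Tc^\star_L(t)\triangleq\limsup_{P\to\infty}\frac{\log P}{R(P)},\qquad
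\Dc^\star_L(t)\triangleq\frac{K(1-\gamma)}{\Tc^\star_L(t)} .
\end{equation}
When the placement must be uncoded, we write $\Tc^{\mathrm u}_L(t)$ and $\Du_L(t)$.
\end{definition}

\paragraph*{Structure of the paper}
Section~\ref{sec:main} states the results and illustrates the scheme. Section~\ref{sec:scheme} gives the scheme in full, and Section~\ref{sec:multi} adapts it to several transmitters. Section~\ref{sec:converse} contains the converse, and Section~\ref{sec:conclusion} concludes. The appendices contain the remaining proofs.

\section{Main Results and an Example}\label{sec:main}

Throughout, $q$ is as in \eqref{eq:q} and
\begin{equation}
\rho\triangleq\frac{L(t+1)}{K}.
\end{equation}

\begin{theorem}\label{thm:main}
In the $K$-user cache-aided MISO BC with $L$ antennas, cumulative cache size $t$ and uncoded placement,
\begin{equation}\label{eq:main}
K(1-q)\le\Du_L(t)\le\frac{K}{1+q/\rho}\le\frac{27}{23}\,K(1-q).
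\end{equation}
\end{theorem}
\begin{proof}
The first inequality is proved in Section~\ref{sec:scheme}. The other two are proved in Section~\ref{sec:converse}.
\end{proof}

\begin{theorem}\label{thm:coded}
In the same channel with arbitrary placement,
\begin{equation}
K(1-q)\le\Dc^\star_L(t)\le 2.56\,K(1-q).
\end{equation}
\end{theorem}
\begin{proof}
The lower bound is that of Theorem~\ref{thm:main}. The upper bound is proved in Section~\ref{sec:arbitrary}.
\end{proof}

Suppose now that there are $K_T$ transmitters with $L$ antennas each and total power $P$, and that every library bit is stored by exactly one of them, each holding a fraction $1/K_T$ of the library. Let $\Du_{L,K_T}(t)$ denote the optimal DoF with uncoded placement at the users.

\begin{theorem}\label{thm:multi}
In the $K_T$-transmitter network,
\begin{equation}\label{eq:multi}
\frac{K}{1+\frac{q}{K_T(1-q)}}\le\Du_{L,K_T}(t)\le\frac{K}{1+\frac{q}{K_T\rho}},
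\end{equation}
and the ratio of the two bounds is at most $27/23$.
\end{theorem}
\begin{proof}
See Section~\ref{sec:multi} for the lower bound, and Section~\ref{sec:converse} for the upper bound and the ratio.
\end{proof}

If $q>0$, expanding the binomial coefficients gives
\begin{equation}\label{eq:qbound}
q=\prod_{i=0}^{L-1}\Big(1-\frac{t+1}{K-i}\Big)\le\Big(1-\frac{t+1}{K}\Big)^{L}\le e^{-\rho}.
\end{equation}
This yields the rate at which antennas remove interference.

\begin{corollary}\label{cor:exp}
Fix a rational $\gamma\in(0,1)$. Let $L_\epsilon$ be the least $L$ such that $\Du_L(K\gamma)\ge(1-\epsilon)K$ for all $K$ with $K\gamma$ an integer. As $\epsilon\to0$,
\begin{equation}
L_\epsilon=(1+o(1))\,\frac{\ln\epsilon}{\ln(1-\gamma)} .
\end{equation}
\end{corollary}
\begin{proof}
By \eqref{eq:main} and \eqref{eq:qbound},
\[
\frac{q}{1+\rho}\le1-\frac{\Du_L(t)}{K}\le q\le(1-\gamma)^L .
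\]
As $K\to\infty$, the left side tends to $(1-\gamma)^L/(1+L\gamma)$. Hence $(1-\gamma)^L\le\epsilon$ is sufficient and $(1-\gamma)^L\le\epsilon(1+L\gamma)$ is necessary.
\end{proof}

\begin{remark}
Let $L\ge2$, $t\ge1$ and $K>L+t$. Then
\[
Kq=(K-L-t)\prod_{i=1}^{t}\frac{K-L+1-i}{K-i}<K-L-t,
\]
so $K(1-q)$ exceeds \eqref{eq:oneshot}. It also exceeds \eqref{eq:align}, because \eqref{eq:qbound} gives
\[
\frac1q\ge\Big(1+\frac{t+1}{K-t-1}\Big)^L>1+\frac{L(t+1)}{K-t-1}.
\]
Table~\ref{tab} shows the size of the improvement. The lower bound in \eqref{eq:multi} reduces to the DoF of \cite{HND} for $L=1$, and to those of \cite{Girgis} for $t=0$.
\end{remark}

\begin{table}[t]
\centering
\caption{DoF for $K=100$ and $t=9$ under uncoded placement}\label{tab}
\begin{tabular}{c|cccc}
$L$ & One-shot \eqref{eq:oneshot} & Alignment \eqref{eq:align} & New scheme & New converse\\\hline
2 & 11 & 18.2 & 19.1 & 19.8\\
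5 & 14 & 35.7 & 41.6 & 46.1\\
10 & 19 & 52.6 & 67.0 & 75.2\\
20 & 29 & 69.0 & 90.5 & 95.5\\
40 & 49 & 81.6 & 99.6 & 99.9
\end{tabular}
\end{table}

\begin{remark}\label{rem:exact}
The first two bounds in \eqref{eq:main} coincide in the known cases $t=0$, $L=1$ and $K\le L+t$, and both tend to $L(t+1)$ as $K\to\infty$ with $L$ and $t$ fixed. For $K=L+t+1$, the scheme of \cite[Theorem~1]{XTL} has delivery time $1-\gamma+1/\big(L\binom Kt\big)$. This meets our converse, so that scheme is exactly optimal under uncoded placement. For $L\ge2$ and $t\ge1$ it is better than ours at this point, and so $K(1-q)$ is not always the exact answer.
\end{remark}

\subsection*{Intuition and an example of the scheme}

\subsubsection*{Algorithm overview}
We keep the placement and the XORs of \cite{MN}. As in \cite{LBE}, the transmitter inverts the channel of a set $\lambda$ of $L$ users. User $\ell\in\lambda$ then hears only stream $\ell$, and each user $p$ in $\pi=[K]\setminus\lambda$ hears a combination of the $L$ streams.

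We design the streams for a \emph{virtual channel}. Its signals are vectors with one coordinate for each set of $t+1$ users, and its gain from stream $\ell$ to user $p$ is $a_{p\ell}+\bE_{p\ell}$. Here $a_{p\ell}$ is an indeterminate and $\bE_{p\ell}$ is a matrix that we choose. The fading channel can imitate the virtual one at no loss of DoF, provided that the matrices commute.

We arrange for all interference, at all users, to lie on the coordinates indexed by subsets of $\pi$. These form a fraction $q$ of the coordinates. Every user discards them and receives only desired data on the rest.

\subsubsection*{Algorithm demonstration through an example}

\begin{ex}\label{ex:new}
Return to $K=5$, $L=2$, $t=1$, with $\lambda=\{1,2\}$ and $\pi=\{3,4,5\}$. The signal space has basis $e_{12},\dots,e_{45}$, and $e_{34},e_{35},e_{45}$ are set aside for interference. Up to sign, $\bE_{p\ell}$ replaces index $p$ by $\ell$, and it maps basis vectors without index $p$ to zero. We need
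\begin{gather*}
\bE_{31}e_{34}=-e_{14},\quad \bE_{31}e_{35}=-e_{15},\quad \bE_{32}e_{13}=-e_{12},\\
\bE_{41}e_{34}=\bE_{51}e_{35}=e_{13}.
\end{gather*}
If the two streams carry $S_1$ and $S_2$, users $1$ and $2$ receive these vectors, and user $p\in\pi$ receives
\[
S_p=(a_{p1}+\bE_{p1})S_1+(a_{p2}+\bE_{p2})S_2 .
\]
A symbol of the XOR for users $\{3,4\}$ can be sent along $(S_1,S_2)=(-e_{34},0)$. Then
\begin{gather*}
S_3=-a_{31}e_{34}+e_{14},\qquad S_4=-a_{41}e_{34}-e_{13},\\
S_5=-a_{51}e_{34}.
\end{gather*}
Only users $3$ and $4$ see it outside the interference coordinates.

A symbol for users $\{2,3\}$ can be sent along $(S_1,S_2)=(-\omega,e_{13})$, where $\omega=a_{42}e_{34}+a_{52}e_{35}$. Stream $2$ leaks the term $a_{42}e_{13}$ to user $4$, but stream $1$ contributes $-\bE_{41}\omega=-a_{42}e_{13}$, which cancels it. The same happens at user $5$. Thus
\begin{align*}
S_3&=-a_{31}\omega-e_{12}+a_{32}e_{13}+a_{42}e_{14}+a_{52}e_{15},\\
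S_4&=-a_{41}\omega,\qquad S_5=-a_{51}\omega .
\end{align*}
This XOR reaches users $2$ and $3$ and needs no interference coordinate of its own. With all ten XORs treated in this way, each user keeps seven of the ten coordinates, and the DoF are $3.5$. The converse gives $40/11<3.64$.
\end{ex}

\section{Description of the Scheme}\label{sec:scheme}

\paragraph*{Precoder design}
Let $\lambda=[L]$ and $\pi=[K]\setminus\lambda$. Let $\bH_\lambda(i)$ and $\bH_\pi(i)$ be the matrices whose rows are the $\mathbf h_k^\dagger(i)$ of these two sets. The transmitter sends $\mathbf x(i)=\bH_\lambda^{-1}(i)\,\bm\xi_i$ for some $\bm\xi_i\in\Cb^L$. Apart from noise, users $\ell\in\lambda$ and $p\in\pi$ receive
\begin{equation}\label{eq:eff}
\bm\xi_i(\ell)\qquad\text{and}\qquad\sum_{\ell\in\lambda}\bG_i(p,\ell)\,\bm\xi_i(\ell),
\end{equation}
respectively, where $\bG_i\triangleq\bH_\pi(i)\bH_\lambda^{-1}(i)$. The $\bG_i$ are independent. Each has a density, since it is a nondegenerate Gaussian matrix given $\bH_\lambda(i)$.

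\subsection{Placement phase}

As in \cite{MN}, each file $W$ is cut into $\binom Kt$ equal subfiles $W_\tau$, indexed by the sets $\tau\subset[K]$ of size $t$. User $k$ stores all subfiles with $k\in\tau$.

\subsection{Delivery phase}

For each $\sigma\subseteq[K]$ of size $t+1$, the transmitter forms
\begin{equation}\label{eq:xor}
X_\sigma=\bigoplus_{k\in\sigma}W^{(d_k)}_{\sigma\setminus\{k\}} .
\end{equation}
User $k$ recovers its file from its cache and the XORs with $\sigma\ni k$. It remains to deliver each $X_\sigma$ to the users in $\sigma$.

\paragraph{Virtual channel design}
We work in the exterior algebra of $\Cb^K$. Let $e_1,\dots,e_K$ be the standard basis, and let $e_\sigma$ be the wedge product of the $e_k$, $k\in\sigma$, in increasing order. Let $\iota_k$ be contraction with the $k$-th coordinate. It is zero on scalars and satisfies
\begin{equation}\label{eq:rules}
\iota_k(b\wedge\omega)=b(k)\,\omega-b\wedge\iota_k\omega,\qquad \iota_k\iota_{k'}=-\iota_{k'}\iota_k
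\end{equation}
for $b\in\Cb^K$. An element has \emph{weight} $j$ if it is a combination of the $e_\sigma$ with $|\sigma\cap\lambda|=j$. Since $e_\ell\wedge\iota_\ell e_\sigma$ equals $e_\sigma$ for $\ell\in\sigma$ and $0$ otherwise,
\begin{equation}\label{eq:euler}
\sum_{\ell\in\lambda}e_\ell\wedge\iota_\ell\,\omega=j\,\omega\qquad\text{if $\omega$ has weight $j$.}
\end{equation}

The signal space $\Mc$ is the span of the $e_\sigma$ with $|\sigma|=t+1$. It is the direct sum of $\Mc_0$, spanned by the basis vectors of weight zero, and $\Mc_+$, spanned by the others. We set
\begin{equation}
m\triangleq\dim\Mc=\binom{K}{t+1},\quad D\triangleq\dim\Mc_+=(1-q)m .
\end{equation}
The component of $\omega$ in $\Mc_0$ is denoted by $\bar\omega$. For $p\in\pi$ and $\ell\in\lambda$, define the linear map $\bE_{p\ell}:\Mc\to\Mc_+$ by
\begin{equation}\label{eq:E}
\bE_{p\ell}\,\omega\triangleq-\frac{e_\ell\wedge\iota_p\,\omega}{\max(j,1)}\qquad\text{if $\omega$ has weight $j$.}
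\end{equation}

\begin{lemma}\label{lem:commute}
The maps $\bE_{p\ell}$ commute with each other.
\end{lemma}
\begin{proof}
Each map raises the weight by one. For $\omega$ of weight $j$, \eqref{eq:rules} and $p\ne\ell'$ give
\[
\bE_{p\ell}\bE_{p'\ell'}\,\omega=-\frac{e_\ell\wedge e_{\ell'}\wedge\iota_p\iota_{p'}\omega}{(j+1)\max(j,1)} .
\]
Exchanging $(p,\ell)$ and $(p',\ell')$ changes the sign twice.
\end{proof}

\paragraph{Individual XOR design}
Let $a=(a_{p\ell})_{p\in\pi,\ell\in\lambda}$ be a list of $z\triangleq L(K-L)$ indeterminates, and extend all operations linearly to polynomial coefficients. For $\ell\in\lambda$ and $p\in\pi$, put
\begin{align}
u_\ell&\triangleq e_\ell-\sum_{p'\in\pi}a_{p'\ell}\,e_{p'}, & u_p&\triangleq e_p,\label{eq:u}\\
\partial_\ell&\triangleq\iota_\ell, & \partial_p&\triangleq\iota_p+\sum_{\ell'\in\lambda}a_{p\ell'}\,\iota_{\ell'} .\label{eq:partial}
\end{align}
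Then $\partial_ku_{k'}$ is $1$ if $k=k'$ and $0$ otherwise. For the ordered wedge product $u_\sigma$ of the $u_k$, $k\in\sigma$, it follows that
\begin{equation}\label{eq:dual}
\partial_ku_\sigma=\begin{cases}\pm\,u_{\sigma\setminus\{k\}},&k\in\sigma,\\0,&k\notin\sigma.\end{cases}
\end{equation}
Let $\Bc$ be the span of $e_1,\dots,e_L$. For $b\in\Bc$, $|\sigma|=t+1$ and $k\in[K]$, define the \emph{signature}
\begin{equation}\label{eq:sig}
S_k(b,\sigma)\triangleq b\wedge\partial_ku_\sigma-(\partial_kb)\,\bar u_\sigma\ \in\Mc[a].
\end{equation}
Its first term lies in $\Mc_+[a]$ and vanishes unless $k\in\sigma$. Its second term lies in $\Mc_0[a]$. The vectors of Example~\ref{ex:new} are the signatures with $b=e_1$. The next lemma shows that if the signatures of the users in $\lambda$ are sent on their streams, then the virtual channel gives every user in $\pi$ its own signature.

\begin{lemma}\label{lem:sig}
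For every $p\in\pi$,
\begin{equation}
S_p(b,\sigma)=\sum_{\ell\in\lambda}(a_{p\ell}+\bE_{p\ell})\,S_\ell(b,\sigma).
\end{equation}
\end{lemma}
\begin{proof}
From \eqref{eq:partial} and $\iota_pb=0$ we get $S_p-\sum_\ell a_{p\ell}S_\ell=b\wedge\iota_pu_\sigma$. It is therefore enough to show that, for all $\omega\in\Mc$,
\begin{equation}\label{eq:key}
\sum_{\ell\in\lambda}\bE_{p\ell}\big(b\wedge\iota_\ell\,\omega-b(\ell)\,\bar\omega\big)=b\wedge\iota_p\,\omega .
\end{equation}
By linearity, assume that $\omega$ has weight $j$. If $j=0$, then $\iota_\ell\omega=0$ and $\bar\omega=\omega$, so the left side is $\sum_\ell b(\ell)\,e_\ell\wedge\iota_p\omega=b\wedge\iota_p\omega$. If $j\ge1$, then $\bar\omega=0$ and $b\wedge\iota_\ell\omega$ has weight $j$. By \eqref{eq:rules},
\begin{align*}
\bE_{p\ell}(b\wedge\iota_\ell\omega)&=\tfrac1j\,e_\ell\wedge b\wedge\iota_p\iota_\ell\,\omega\\
&=\tfrac1j\,b\wedge e_\ell\wedge\iota_\ell(\iota_p\omega).
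\end{align*}
Since $\iota_p\omega$ has weight $j$, summing over $\ell$ and using \eqref{eq:euler} gives \eqref{eq:key}.
\end{proof}

To share $\Mc_+$ equally among the $\binom{K-1}{t}$ XORs of each user, we take $J\triangleq(K-1)!$ copies of $\Mc$. From now on $b\in\Bc^J$, and \eqref{eq:E} and \eqref{eq:sig} are applied to each copy separately, so Lemmas~\ref{lem:commute} and~\ref{lem:sig} hold in $\Mc^J[a]$. Each XOR is assigned $Q\triangleq JD/\binom{K-1}{t}$ signatures, which is an integer.

\begin{lemma}\label{lem:indep}
There are vectors $b_{\sigma,r}\in\Bc^J$, for $|\sigma|=t+1$ and $r\in[Q]$, such that for every user $k$ the $JD$ vectors
\begin{equation}\label{eq:desired}
b_{\sigma,r}\wedge u_{\sigma\setminus\{k\}}\in\Mc_+^J[a],\qquad \sigma\ni k,\ r\in[Q],
\end{equation}
form a square matrix whose determinant is a nonzero polynomial in $a$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:indep}.
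\end{proof}

\paragraph{From the virtual to the fading channel}
Identify $\Mc^J$ with $\Cb^{Jm}$, and write $\Phi\in\Mc^J[a]$ as $\Phi=\sum_\alpha a^\alpha\omega_\alpha$, where $a^\alpha=\prod_{p,\ell}a_{p\ell}^{\alpha_{p\ell}}$ and $\omega_\alpha\in\Mc^J$. For a $(K-L)\times L$ matrix $\bG$ and a vector $\bm\theta\in\Cb^{Jm}$, define the number
\begin{equation}\label{eq:ev}
\Ev_{\bG,\bm\theta}(\Phi)\triangleq\bm\theta^T\sum_\alpha\prod_{p,\ell}\big(\bG(p,\ell)\,\mathbf I-\bE_{p\ell}\big)^{\alpha_{p\ell}}\omega_\alpha .
\end{equation}
It is linear in $\Phi$, and by Lemma~\ref{lem:commute} it does not depend on the order of the factors. The next lemma uses no property of the $\bE_{p\ell}$ other than commutativity.

\begin{lemma}\label{lem:ev}
(i) For all $p$, $\ell$ and $\Phi$,
\[
\Ev_{\bG,\bm\theta}\big((a_{p\ell}+\bE_{p\ell})\Phi\big)=\bG(p,\ell)\Ev_{\bG,\bm\theta}(\Phi).
\]
(ii) Let $\mathcal V\subset\Mc^J[a]$ be a subspace of finite dimension $n_0$. There are $\bm\theta_1,\dots,\bm\theta_{n_0}$ such that, for almost all $(\bG_1,\dots,\bG_{n_0})$, the map $\Phi\mapsto(\Ev_{\bG_i,\bm\theta_i}(\Phi))_{i\in[n_0]}$ is a bijection from $\mathcal V$ to $\Cb^{n_0}$.
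\end{lemma}
\begin{proof}
(i) Multiplying $\Phi$ by $a_{p\ell}$ inserts a factor $\bG(p,\ell)\mathbf I-\bE_{p\ell}$ in each term of \eqref{eq:ev}. Applying $\bE_{p\ell}$ to $\Phi$ inserts a factor $\bE_{p\ell}$. All factors commute, and these two add up to $\bG(p,\ell)\mathbf I$.

(ii) If $\Phi\ne0$, let $\Phi_{\rm top}$ be its homogeneous part of highest degree. The part of \eqref{eq:ev} of highest degree in $\bG$ is $\bm\theta^T\Phi_{\rm top}(\bG)$, so \eqref{eq:ev} is a nonzero polynomial in $(\bG,\bm\theta)$. A basis of $\mathcal V$ thus gives $n_0$ linearly independent functions of $(\bG,\bm\theta)$, and there are $n_0$ points $(\bG_i,\bm\theta_i)$ at which their matrix of values is nonsingular. Keep these $\bm\theta_i$. The determinant is then a nonzero polynomial in $\bG_1,\dots,\bG_{n_0}$, and its zero set has measure zero.
\end{proof}

\paragraph{Design of the transmitted vector}
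Fix an integer $\nu$. The transmission is divided into blocks. In each block, $X_\sigma$ is represented by $Q$ polynomials $f_{\sigma,r}\in\Cb[a]$ of degree at most $\nu$, whose $Q\binom{\nu+z}{z}$ coefficients are channel-coded symbols of $X_\sigma$. For $k\in[K]$, let
\begin{equation}\label{eq:Phi}
\Phi_k\triangleq\sum_{\sigma}\sum_{r\in[Q]}f_{\sigma,r}\,S_k(b_{\sigma,r},\sigma).
\end{equation}
A signature has degree at most $t+2$. Hence every $\Phi_k$ lies in the space $\mathcal V$ of elements of $\Mc^J[a]$ of degree at most $\nu+t+2$, whose dimension is
\begin{equation}\label{eq:n0}
n_0=Jm\binom{\nu+t+2+z}{z}.
\end{equation}
A block lasts $n_0$ slots and is sent by Algorithm~\ref{alg}, with the $\bm\theta_i$ given by Lemma~\ref{lem:ev}(ii).

\begin{algorithm}[h]
\caption{Delivery of one block}\label{alg}
Load the next symbols of each $X_\sigma$ into $f_{\sigma,1},\dots,f_{\sigma,Q}$\\
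Form $\Phi_1,\dots,\Phi_L$ as in \eqref{eq:Phi}\\
\For{$i\in[n_0]$}{
Calculate $\bH_\lambda^{-1}(i)$ and $\bG_i$\\
Set $\bm\xi_i(\ell)=\Ev_{\bG_i,\bm\theta_i}(\Phi_\ell)$ for $\ell\in\lambda$\\
Transmit $\mathbf x(i)=\bH_\lambda^{-1}(i)\,\bm\xi_i$
}
\end{algorithm}

\paragraph{Decoding at the users}
We claim that every user $k$ receives
\begin{equation}\label{eq:rx}
y_k(i)=\Ev_{\bG_i,\bm\theta_i}(\Phi_k)+w_k(i).
\end{equation}
For $k\in\lambda$ this is immediate from \eqref{eq:eff}. For $k=p\in\pi$, Lemma~\ref{lem:ev}(i) shows that the noiseless output in \eqref{eq:eff} is the evaluation of $\sum_\ell(a_{p\ell}+\bE_{p\ell})\Phi_\ell$, and this sum equals $\Phi_p$ by Lemma~\ref{lem:sig}.

Ignore the noise for the moment. By Lemma~\ref{lem:ev}(ii), user $k$ almost surely recovers $\Phi_k$ from its $n_0$ outputs. It discards the component in $\Mc_0^J[a]$. By \eqref{eq:dual} and \eqref{eq:sig}, what remains is
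\begin{equation}
\sum_{\sigma\ni k}\sum_{r\in[Q]}\pm f_{\sigma,r}\;b_{\sigma,r}\wedge u_{\sigma\setminus\{k\}},
\end{equation}
with known signs. By Lemma~\ref{lem:indep}, this determines every $f_{\sigma,r}$ with $\sigma\ni k$. Thus there is almost surely a decoding matrix, depending only on the channel, that maps the noiseless outputs of user $k$ to all of its desired symbols.

\subsection{Evaluating the scheme's performance}

\paragraph{Each symbol carries one DoF}
The vector $\mathbf x(i)$ is obtained from the symbols of the block through an encoding matrix that depends only on $i$ and on the channel in slot $i$. Given $\epsilon>0$, choose a constant $\Gamma$, independent of $P$, such that with probability at least $1-\epsilon$ all encoding and decoding matrices of a block exist and have operator norm at most $\Gamma$. Call such a block regular. The transmitter stays silent in any slot whose encoding matrix has larger norm, and the users treat irregular blocks as erased.

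Give the symbols of a block a total average power of $P/\Gamma^2$, divided equally, so that the power constraint holds. In a regular block, each symbol reaches each of its $t+1$ users without interference and in Gaussian noise of variance at most $\Gamma^2$. The users can add noise to make the variance exactly $\Gamma^2$. Each symbol position is then a Gaussian channel with erasures that has the same law for all of its users. A separate code for each position, running across the blocks, conveys $(1-\epsilon)\log P-O(1)$ bits per block.

\paragraph{DoF calculation}
Each XOR has $F/\binom Kt$ bits and receives $Q\binom{\nu+z}{z}$ symbols every $n_0$ slots. Letting $P\to\infty$ and then $\epsilon\to0$, we obtain
\begin{equation}
\Tc^{\mathrm u}_L(t)\le\frac{n_0}{\binom Kt\,Q\binom{\nu+z}{z}}
=\frac{1-\gamma}{1-q}\cdot\frac{\binom{\nu+t+2+z}{z}}{\binom{\nu+z}{z}},
\end{equation}
where we used $\binom{K-1}{t}/\binom Kt=1-\gamma$ and $D/m=1-q$. The last ratio tends to $1$ as $\nu\to\infty$. Therefore $\Du_L(t)\ge K(1-q)$.\qed

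\section{Extension to the Multi-Transmitter Environment}\label{sec:multi}

With $K_T$ transmitters, each one runs the scheme on its own part of the library, and all of them place their interference in the same space $\Mc_0$.

\paragraph*{Placement at the transmitters}
Cut every subfile into $K_T$ equal pieces, and let transmitter $g\in[K_T]$ store the $g$-th piece of each. It can then form the $g$-th piece of every XOR in \eqref{eq:xor}.

\paragraph*{Delivery}
Transmitter $g$ inverts its own $L\times L$ channel to the users in $\lambda$, which leaves a matrix $\bG^{(g)}_i$ toward the users in $\pi$. We replace $\Mc$ by the direct sum $\Mc'$ of $\Mc_0$ and $K_T$ copies $\Mc_+^{(1)},\dots,\Mc_+^{(K_T)}$ of $\Mc_+$. The map $\bE^{(g)}_{p\ell}$ acts on $\Mc_0+\Mc_+^{(g)}$ as in \eqref{eq:E}, and it is zero on the other copies. Its image lies in $\Mc_+^{(g)}$, so the product of two maps with different $g$ is zero. Together with Lemma~\ref{lem:commute}, this shows that all the maps commute.

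Each transmitter has its own indeterminates $a^{(g)}_{p\ell}$, and the evaluation \eqref{eq:ev} now replaces each of them by $\bG^{(g)}(p,\ell)\mathbf I-\bE^{(g)}_{p\ell}$. Lemma~\ref{lem:ev} holds with the same proof. Transmitter $g$ forms $\Phi^{(g)}_k$ as in \eqref{eq:Phi}. Its signatures have coefficients in $(\Mc_0+\Mc_+^{(g)})^J$ and use only its own indeterminates, while its data polynomials use all $K_Tz$ indeterminates. It then sends the evaluations of $\Phi_\ell^{(g)}$, $\ell\in\lambda$.

User $k$ receives \eqref{eq:rx} with $\Phi_k=\sum_g\Phi_k^{(g)}$. Only transmitter $g$ contributes to the component of $\Phi_k$ in the $J$ copies of $\Mc_+^{(g)}$, and Lemma~\ref{lem:indep} recovers its desired symbols from that component. In the DoF calculation, $m$ becomes $\dim\Mc'=qm+K_TD$, $z$ becomes $K_Tz$, and each XOR has $K_TQ$ polynomials. The DoF are therefore
\begin{equation}
K\cdot\frac{K_TD}{qm+K_TD}=\frac{K}{1+\frac{q}{K_T(1-q)}},
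\end{equation}
which is the lower bound of Theorem~\ref{thm:multi}.\qed

\section{Converse}\label{sec:converse}

We prove the upper bound of Theorem~\ref{thm:multi}, which contains that of Theorem~\ref{thm:main} as the case $K_T=1$. There are three steps.
\begin{enumerate}
\item We bound the number of bits that can be delivered for one ordering of the users, in which the first $L$ users take the role of $\lambda$.
\item We average this bound until it depends only on how many users cache each bit, and we apply Jensen's inequality.
\item We compare the result with the achievable DoF.
\end{enumerate}
The last subsection treats arbitrary placement.

\subsection{Preliminary definitions}

Consider a scheme of length $n$ with error probability at most $\epsilon$, and put $\eta\triangleq1+\epsilon F$. The symbol $\kappa$ denotes finite constants that depend only on $K$, $L$ and $K_T$.

Fix an uncoded placement, distinct requests, a transmitter $g$, and an ordering of the users, whom we relabel $1,\dots,K$. For $k\le L$, let $V_k$ be the set of bits of $W^{(d_k)}$ that user $k$ has not cached. For $k>L$, let $U_k$ be the set of bits of $W^{(d_k)}$ that are stored by transmitter $g$ and cached by none of the users $1,\dots,k$.

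\subsection{Bounding the number of delivered bits}

\begin{lemma}\label{lem:conv}
For any delivery scheme,
\begin{equation}\label{eq:conv}
\sum_{k=1}^{L}|V_k|+\sum_{k=L+1}^{K}|U_k|\le nL\log(1+P)+\kappa n+K\eta .
\end{equation}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:conv}.
\end{proof}

In words, the first $L$ users need room for all of their own missing bits, and the interference that they hear must, taken together, contain all the sets $U_k$.

\subsection{Lower bound on the delivery time}

Let $\beta_v$ be the fraction of the library bits that are cached by exactly $v$ users. Then $\sum_v\beta_v=1$, and the cache size gives $\sum_vv\beta_v\le t$. Under a uniformly random ordering, a bit cached by $v$ users is cached by none of the first $k$ with probability
\begin{equation}
\psi_k(v)\triangleq\frac{\binom{K-v}{k}}{\binom Kk}=\frac{\binom{K-k}{v}}{\binom Kv}.
\end{equation}
Choose the ordering, the vector of distinct requests and the transmitter $g$ independently and uniformly. Then
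\[
\mathbb E|V_k|=F\sum_v\beta_v\psi_1(v),\quad
\mathbb E|U_k|=\frac{F}{K_T}\sum_v\beta_v\psi_k(v).
\]
The average of the left side of \eqref{eq:conv} is therefore $LF\sum_v\beta_vc(v)$, where
\begin{equation}
c(v)\triangleq\psi_1(v)+\frac{1}{K_TL}\sum_{k=L+1}^K\psi_k(v).
\end{equation}
For $0\le v<K$, the difference $\psi_k(v)-\psi_k(v+1)=\binom{K-v-1}{k-1}/\binom Kk$ is nonnegative and nonincreasing in $v$. The linear interpolation of $c$ is thus convex and nonincreasing, and Jensen's inequality gives $\sum_v\beta_vc(v)\ge c(t)$. Hence
\[
LF\,c(t)\le nL\log(1+P)+\kappa n+K(1+\epsilon F).
\]
Divide by $n$, let $n\to\infty$ and $\epsilon\to0$, and then let $P\to\infty$. The delivery time is at least $c(t)$. Since $\sum_{k>L}\binom{K-k}{t}=\binom{K-L}{t+1}$,
\begin{equation}
c(t)=1-\gamma+\frac{\binom{K-L}{t+1}}{K_TL\binom Kt}=(1-\gamma)\Big(1+\frac{q}{K_T\rho}\Big),
\end{equation}
which proves the upper bound in \eqref{eq:multi}.

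\subsection{Bounding the gap}

If $q=0$, the bounds coincide. Let $q>0$, and first let $K_T=1$. By \eqref{eq:qbound},
\[
\rho\le\ln\frac1q\le\frac{1-q}{\sqrt q},
\]
where the second inequality is $x\le\sinh x$ at $x=\frac12\ln\frac1q$. The ratio of the lower bound to the upper bound therefore satisfies
\begin{equation}
(1-q)\Big(1+\frac q\rho\Big)\ge1-q+q^{3/2}\ge\frac{23}{27},
\end{equation}
because $1-q+q^{3/2}$ is smallest at $q=4/9$.

For general $K_T$, the ratio is $(K_T+\frac q\rho)/(K_T+\frac{q}{1-q})$. The product in \eqref{eq:qbound} is the probability that $L$ random users miss a given set of $t+1$ users, so the union bound gives $1-q\le\rho$. The ratio is thus nondecreasing in $K_T$. This completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:multi}.\qed

\subsection{Arbitrary placement}\label{sec:arbitrary}

Let $R_{\rm sl}$ be the optimal worst-case load, in files, of the shared link with the same $N$, $K$ and $\gamma$, under arbitrary placement and vanishing error probability. For $N\ge K$ and integer $t$, \cite[Theorem~1]{YMA2} states that
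\begin{equation}\label{eq:yma}
R_{\rm sl}\ge\frac{1}{2.00884}\cdot\frac{K-t}{t+1}.
\end{equation}

\begin{lemma}\label{lem:reduce}
For any number $L$ of antennas, $\Tc^\star_L(t)\ge\max(1-\gamma,\,R_{\rm sl}/L)$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:reduce}.
\end{proof}

Lemma~\ref{lem:reduce} and \eqref{eq:yma} give $\Dc^\star_L(t)\le K\min(1,2.01\rho)$. By \eqref{eq:qbound}, and because $1-e^{-\rho}$ is concave and increasing,
\[
1-q\ge1-e^{-\rho}\ge\big(1-e^{-1/2.01}\big)\min(1,2.01\rho).
\]
Since $1/(1-e^{-1/2.01})<2.56$, Theorem~\ref{thm:coded} follows.\qed

\begin{remark}
Consider $K_T$ transmitters that each cache any fraction $\gamma_T\ge1/K_T$ of the library, with arbitrary placement at both ends. Merging them into one transmitter shows that the DoF are at most $K\min(1,2.01K_T\rho)$. By \eqref{eq:qbound}, $q/(1-q)\le1/\rho$, so the scheme of Section~\ref{sec:multi} achieves at least $K/(1+\frac{1}{K_T\rho})$. The gap is at most $3.01$. For $N\ge K$ and integer $t$, this improves the factor $13.5$ of \cite{HND} for interference networks.
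\end{remark}

\section{Conclusion}\label{sec:conclusion}

For every number of users and antennas, and with no restriction on the delivery, the DoF of the fading cache-aided MISO BC equal $K(1-q)$ to within a factor of $27/23$ under uncoded placement, and to within a factor of $2.56$ in general. The DoF are close to $L(t+1)$ when this product is small compared with $K$, and they approach $K$ exponentially fast in $L$. The split into precoded and unprecoded users, which resembles the one used in \cite{LBE} to save feedback, is what allows zero-forcing and alignment to work together.

\subsection*{What remains open}
The exact DoF are still unknown, and Remark~\ref{rem:exact} shows that our scheme can be improved for some parameters. The scheme also relies on a time-varying channel, on global channel knowledge and on very long blocks, so it does not keep the low feedback cost of \cite{LBE}. We do not know how much of its gain survives when these resources are limited.

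\appendices

\section{Proof of Lemma~\ref{lem:indep}}\label{app:indep}

Let $\Delta_k$ be the determinant of the vectors \eqref{eq:desired}, viewed as a polynomial in $a$ and in the entries of all the $b_{\sigma,r}$. It suffices to show that each $\Delta_k$ is a nonzero polynomial. Then $\prod_k\Delta_k$ is nonzero at some point, and the $b_{\sigma,r}$ of that point satisfy the lemma.

Fix $k$, and let $\tau$ range over the $t$-subsets of $[K]\setminus\{k\}$. Let $\mu$ assign a nonnegative integer to each $\tau$, with $\sum_\tau\mu(\tau)=D$. Say that a $K\times L$ matrix $\bB$ \emph{supports} $\mu$ if there are vectors $c_{\tau,r}$, $r\in[\mu(\tau)]$, in the column space of $\bB$ such that the $D$ vectors $c_{\tau,r}\wedge e_\tau$ are linearly independent.

\subsection{One supported assignment}
Take a set $\lambda'$ of $L$ users that contains $k$, and let $\bB$ have columns $e_j$, $j\in\lambda'$. There are exactly $D$ sets $\sigma$ of size $t+1$ that meet $\lambda'$. For each of them, put $j=k$ if $k\in\sigma$, and otherwise pick any $j\in\sigma\cap\lambda'$. Then $\tau=\sigma\setminus\{j\}$ avoids $k$, and $e_j\wedge e_\tau=\pm e_\sigma$. These $D$ vectors are independent. Hence $\bB$ supports the assignment $\mu$ that counts how often each $\tau$ was used.

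\subsection{All of its permutations at once}
For a fixed assignment, the matrices that support it form a Zariski-open set. Indeed, write $c_{\tau,r}=\bB\mathbf v_{\tau,r}$. For each choice of the $\mathbf v_{\tau,r}$, independence means that some $D\times D$ minor, a polynomial in $\bB$, is nonzero, and a union of open sets is open.

Let $\phi$ be one of the $J$ permutations of $[K]$ that fix $k$, and put $\mu_\phi(\tau)\triangleq\mu(\phi(\tau))$. Permuting the rows of the matrix above shows that $\mu_\phi$ is supported by some matrix. Finitely many nonempty Zariski-open subsets of $\Cb^{K\times L}$ have a common point. Hence there is one matrix $\bB$ that supports every $\mu_\phi$ and whose first $L$ rows form an invertible matrix. Support depends only on the column space, so we may assume that these rows form the identity. Column $\ell$ of $\bB$ is then $e_\ell+\sum_{p\in\pi}\mathbf A(p,\ell)e_p$ for some matrix $\mathbf A$.

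\subsection{A point where the determinant is nonzero}
Set $a=\mathbf A$. By \eqref{eq:u}, the linear map $e_j\mapsto u_j$ of $\Cb^K$ is invertible and sends column $\ell$ of $\bB$ to $e_\ell$. It therefore sends the column space of $\bB$ onto $\Bc$. Its extension to $\Mc$ is invertible and sends each $c_{\tau,r}\wedge e_\tau$ to a vector $b\wedge u_\tau$ with $b\in\Bc$.

For each $\phi$ we thus have $D$ independent vectors of the form $b\wedge u_\tau$ in $\Mc_+$, among which $\tau$ occurs $\mu_\phi(\tau)$ times. Index the $J$ copies by the permutations, and place these vectors $b$ in copy $\phi$ of $\Bc$, with zeros in the other copies. This gives $JD$ independent vectors in $\Mc_+^J$. The permutations act transitively on the sets $\tau$, so each $\tau$ occurs
\[
\sum_\phi\mu(\phi(\tau))=\frac{JD}{\binom{K-1}{t}}=Q
\]
times in total. Taking the corresponding elements of $\Bc^J$ as $b_{\tau\cup\{k\},1},\dots,b_{\tau\cup\{k\},Q}$ gives a point at which $\Delta_k\ne0$.\qed

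\section{Additional Proofs}

Let $\Hc$ denote all channel coefficients over the $n$ slots. Let $Y_k$ be the output sequence of user $k$, and let $h_0$ be the differential entropy of one user's noise sequence. Fano's inequality gives
\begin{equation}\label{eq:fano}
H(W^{(d_k)}\mid Y_k,\Zc_k,\Hc)\le\eta .
\end{equation}
Put $P_i=\mathbb E[\|\mathbf x(i)\|^2\mid\Hc]$, where $\mathbf x(i)$ and $\mathbf h_k(i)$ collect the antennas of all transmitters. The Gaussian bound on entropy, the inequality $1+xy\le(1+x)(1+y)$ and Jensen's inequality give
\begin{align}
h(Y_k\mid\Hc)-h_0&\le\sum_{i=1}^n\mathbb E\log\big(1+\|\mathbf h_k(i)\|^2P_i\big)\nonumber\\
&\le n\log(1+P)+\kappa n .\label{eq:single}
\end{align}

\subsection{Proof of Lemma~\ref{lem:conv}}\label{app:conv}

Let $\lambda=[L]$ and $U=\bigcup_{k>L}U_k$, and let $U^{\sf c}$ consist of all other library bits. For $k\le L$, the cache $\Zc_k$ is contained in $U^{\sf c}$, and so is $V_k$ because the requests are distinct. Since $V_k$ is independent of $\Zc_k$, \eqref{eq:fano} gives
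\[
|V_k|-\eta\le I(V_k;Y_k\mid\Zc_k,\Hc)\le I(U^{\sf c};Y_k\mid\Hc).
\]
Summing over $k\le L$ and using subadditivity of entropy,
\begin{equation}\label{eq:A}
\sum_{k\le L}|V_k|-L\eta\le\sum_{k\le L}h(Y_k\mid\Hc)-h(Y_\lambda\mid U^{\sf c},\Hc).
\end{equation}

A user $k>L$ caches no bit of $U_k,\dots,U_K$. Its cache is therefore a function of $U^{\sf c},U_{L+1},\dots,U_{k-1}$. The chain rule and \eqref{eq:fano} give $H(U\mid Y_{[K]},U^{\sf c},\Hc)\le(K-L)\eta$. The inputs are determined by $U$, $U^{\sf c}$ and $\Hc$, so
\begin{align}
|U|-(K-L)\eta&\le h(Y_{[K]}\mid U^{\sf c},\Hc)-Kh_0\nonumber\\
&\le h(Y_\lambda\mid U^{\sf c},\Hc)-Lh_0\nonumber\\
&\quad+\sum_{k>L}\big[h(Y_k\mid Y_\lambda,U^{\sf c},\Hc)-h_0\big].\label{eq:B}
\end{align}

Only transmitter $g$ stores bits of $U$. Given $U^{\sf c}$ and $\Hc$, the signals of the other transmitters are known and can be subtracted. Let $\bG_i=\bH_\pi(i)\bH_\lambda^{-1}(i)$ be formed from the channel of transmitter $g$. After the subtraction, for $k>L$,
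\[
y_k(i)-\sum_{\ell\in\lambda}\bG_i(k,\ell)y_\ell(i)=w_k(i)-\sum_{\ell\in\lambda}\bG_i(k,\ell)w_\ell(i).
\]
Each bracket in \eqref{eq:B} is thus at most $n\,\mathbb E\log\big(1+\sum_\ell|\bG_1(k,\ell)|^2\big)$. This expectation is finite. Indeed, by Cramer's rule each $\bG_1(k,\ell)$ is a ratio of two determinants of i.i.d.\ Gaussian matrices, and the logarithm of the modulus of such a determinant is integrable.

Adding \eqref{eq:A} and \eqref{eq:B} cancels $h(Y_\lambda\mid U^{\sf c},\Hc)$, and \eqref{eq:single} then gives \eqref{eq:conv}.\qed

\subsection{Proof of Lemma~\ref{lem:reduce}}\label{app:reduce}

Since $\sum_{j=1}^NH(W^{(j)}\mid\Zc_1)\ge NF-\gamma NF$, some file has $H(W^{(j)}\mid\Zc_1)\ge(1-\gamma)F$. If user $1$ requests it, \eqref{eq:fano} and \eqref{eq:single} give $(1-\gamma)F\le n\log(1+P)+\kappa n+\eta$. Hence $\Tc^\star_L(t)\ge1-\gamma$.

For the second bound, we turn the scheme into one for the shared link. Fix any requests. Let $\hat X=(\hat{\mathbf x}(i))_{i\in[n]}$ be the input with all real and imaginary parts rounded to the nearest integer. An integer random variable with second moment $s$ has entropy at most $\frac12\log\big(2\pi e(s+\frac1{12})\big)$. Applying this to the $2nL$ components, with Jensen's inequality and the power constraint, gives
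\[
H(\hat X\mid\Hc)\le nL\log(1+P)+\kappa n .
\]
Given $\Hc$, the second moment of $y_k(i)-\mathbf h_k^\dagger(i)\hat{\mathbf x}(i)$ is at most $1+\frac L2\|\mathbf h_k(i)\|^2$. Therefore
\[
I(W^{(d_k)};Y_k\mid\hat X,\Zc_k,\Hc)\le h(Y_k\mid\hat X,\Hc)-h_0\le\kappa n,
\]
and \eqref{eq:fano} gives $H(W^{(d_k)}\mid\hat X,\Zc_k,\Hc)\le\kappa n+\eta$. Adding these bounds, we find a realization of $\Hc$ for which $\hat X$, now a function of the library alone, satisfies
\begin{multline}\label{eq:sl}
H(\hat X)+\sum_{k=1}^KH(W^{(d_k)}\mid\hat X,\Zc_k)\\ \le nL\log(1+P)+\kappa n+K\eta .
\end{multline}

On the shared link, cut long files into independent segments of $F$ bits, and apply the given placement to each segment. The server sends a lossless description of the sequence of values of $\hat X$. For each user $k$, it also sends a Slepian--Wolf bin index \cite{SW} of the requested file, to be decoded with side information $(\hat X,\Zc_k)$. As the number of segments grows, the error probability vanishes at any load per segment above the left side of \eqref{eq:sl}. This holds for all requests with the same placement, so $R_{\rm sl}F$ is at most the right side of \eqref{eq:sl}. Letting $n\to\infty$, $\epsilon\to0$ and then $P\to\infty$ gives $\Tc^\star_L(t)\ge R_{\rm sl}/L$.\qed

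\end{document}
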